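\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SN}{\mathbb{S}^{N-1}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Es}{E_{\star}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Free energy of $p$-spin models, an elementary computation]
{The free energy of spherical pure $p$-spin models --- an elementary computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

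\begin{abstract}
We give a short, self-contained proof of Subag's formulas for the free
energy, the ground state energy, the critical temperature and the maximal
multi-samplable overlap of the spherical pure $p$-spin models. The main
point is a lower bound on the ground state energy that follows from a first
moment estimate and Gr\"onwall's inequality. The proof does not use the
Parisi formula, the generalized TAP representation or the Kac--Rice formula,
and it does not assume that the free energy converges.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $p\ge2$ and let $J=(J_{i_1,\dots,i_p})$ be an array of
independent standard Gaussian variables. The pure $p$-spin Hamiltonian is the
random homogeneous polynomial
\[
H_N(\bx):=N^{-\frac{p-1}{2}}\sum_{i_1,\dots,i_p=1}^{N}
J_{i_1,\dots,i_p}x_{i_1}\cdots x_{i_p},\qquad \bx\in\R^N .
\]
In terms of $\nu(t):=t^p$ and the overlap $R(\bx,\by):=\bx\cdot\by/N$, its
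covariance is $\E H_N(\bx)H_N(\by)=N\nu(R(\bx,\by))$. In the spherical model
the configurations lie on $\SN:=\{\bs\in\R^N:\|\bs\|=\sqrt N\}$, equipped with
the uniform probability measure $d\bs$. For $\beta\ge0$ let
\[
Z_{N,\beta}:=\int_{\SN}e^{\beta H_N(\bs)}d\bs,\qquad
F_N(\beta):=\frac1N\E\log Z_{N,\beta},\qquad
E_N:=\frac1N\E\max_{\SN}H_N .
\]
The free energy $F(\beta)$ and the ground state energy $\Es$ are the limits of
$F_N(\beta)$ and $E_N$ as $N\to\infty$. The critical inverse-temperature
$\beta_c$ is defined by the property that $F(\beta)=\frac12\beta^2$ exactly
when $\beta\le\beta_c$.

Let $G_{N,\beta}$ be the Gibbs measure, whose density is
$e^{\beta H_N}/Z_{N,\beta}$, and put
\[
\Pi_N(q,k,\epsilon):=\E G_{N,\beta}^{\otimes k}
\Big\{|R(\bs^i,\bs^j)-q|<\epsilon\ \text{ for all }i<j\le k\Big\}.
\]
Following \cite{Landscapes}, $q\in[0,1)$ is called multi-samplable at $\beta$
if $\frac1N\log\Pi_N(q,k,\epsilon)\to0$ for every $k\ge1$ and $\epsilon>0$.
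The largest such $q$ is denoted by $q_\beta$, and $q_c:=q_{\beta_c}$. Finally,
set $E_\infty:=2\sqrt{(p-1)/p}$.

The two theorems below are due to Subag \cite{SubagPure}. Our purpose is to
prove them from first principles. The existence of $F(\beta)$, $\Es$,
$\beta_c$ and, for $\beta\ge\beta_c$, of $q_\beta$ is established along the
way.

\begin{thm}[Ground state energy and critical parameters]\label{thm:1}
Let $p\ge3$. The equation
\begin{equation}\label{eq:qc}
p(1-q)\log(1-q)+pq-(p-1)q^2=0
\end{equation}
has exactly one root in $(0,1)$, and this root is $q_c$. Moreover,
\begin{equation}\label{eq:bcEs}
\beta_c=\frac{q_c^{1-\frac p2}}{\sqrt{p(1-q_c)}},\qquad
\Es=\frac{E_\infty}{2}\bigg(\frac{1}{\sqrt{(p-1)(1-q_c)}}
+\sqrt{(p-1)(1-q_c)}\bigg).
\end{equation}
\end{thm}

\begin{thm}[Free energy]\label{thm:2}
Let $p\ge3$ and $\beta>\beta_c$. The equation
\begin{equation}\label{eq:qb}
\beta q^{\frac p2-1}(1-q)=\frac{1}{\sqrt{p(p-1)}}
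\bigg(\frac{\Es}{E_\infty}-\sqrt{\frac{\Es^2}{E_\infty^2}-1}\bigg)
\end{equation}
has exactly two roots in $(0,1)$, and the larger one is $q_\beta$. For
$q=q_\beta$,
\begin{equation}\label{eq:F}
F(\beta)=\beta\Es q^{\frac p2}+\frac12\log(1-q)
+\frac12\beta^2\big(\nu(1)-\nu(q)-\nu'(q)(1-q)\big).
\end{equation}
\end{thm}

Odd and even $p$ are treated together. The small changes needed for $p=2$ are
given in the Appendix.

\subsection{The TAP functional}

For $q\in[0,1]$ define
\begin{equation}\label{eq:nuq}
\nu_q(r):=\nu(q+(1-q)r)-\nu(q)-\nu'(q)(1-q)r
=\sum_{j=2}^p\binom pj q^{p-j}(1-q)^jr^j .
\end{equation}
The Thouless--Anderson--Palmer (TAP) functional
\cite{TAP,KPV,CS95} is the right-hand side of \eqref{eq:F}, with $\Es$ replaced
by a free parameter:
\[
\Phi(\beta,q,E):=\beta Eq^{\frac p2}+\frac12\log(1-q)+\frac12\beta^2\nu_q(1).
\]
It equals $-\infty$ at $q=1$. For $q\in(0,1)$ let
\[
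w(q):=p-(p-1)q\in[1,p],\qquad \psi(q):=-\frac{w(q)\log(1-q)}{q}.
\]
Since $\nu_q(1)=1-q^{p-1}w(q)$, completing the square in $\beta$ gives
\begin{equation}\label{eq:square}
\Phi(\beta,q,E)=\frac12\beta^2-\frac{q}{2w(q)}
\Big[\psi(q)-E^2+\big(E-\beta q^{\frac p2-1}w(q)\big)^2\Big].
\end{equation}

This identity drives the proof. The value claimed for $\Es$ turns out to be
$E_0:=\sqrt{\min\psi}$. If the ground state energy were some $E<E_0$, then by
\eqref{eq:square} we would have
$\Phi(\beta,q,E)\le\frac12\beta^2-\kappa q$ at all temperatures, for some
$\kappa>0$. A first moment estimate shows that overlaps with
$\Phi(\beta,q,E)<F(\beta)$ are not multi-samplable. It follows that the mean
square overlap is at most $u(\beta)/\kappa$, where
$u(\beta):=\frac12\beta^2-F(\beta)$. But $u'(\beta)$ is $\beta$ times the
$p$-th moment of the overlap. Gr\"onwall's inequality then forces $u\equiv0$,
which is impossible because $F$ grows at most linearly.

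Once $\Es\ge E_0$ is known, it remains to bound the free energy from both
sides at a single explicit value of $q$. The lower bound comes from an
untruncated second moment on a band around the maximizer of $H_N$. The upper
bound comes from interpolating with a linear Hamiltonian.

\subsection{Earlier related works}

The free energy was predicted by Crisanti and Sommers \cite{CS92}, and its TAP
form appears in \cite{KPV,CS95}. Its value can be extracted from the spherical
Parisi formula of Talagrand \cite{TalSph} and Chen \cite{Chen}. See
\cite{ChenMourrat} for a recent extension of that theory to non-convex
multi-species models. Counting critical points with the Kac--Rice formula gives
$\Es$ \cite{ABC,Second} and the free energy for large $\beta$ \cite{Geometry}.
Huang and Sellke \cite{HS} found a simpler proof of the lower bound in the
spherical Parisi formula. For one-step symmetry breaking they use a truncated
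second moment for critical points, with the truncation controlled by
interpolation bounds for conditioned models. For odd $p$ those bounds rely on
the positivity principle.

The closest work is \cite{SubagPure}. There the theorems are obtained by
differentiating the generalized TAP representation of \cite{Landscapes} and
then excluding spurious solutions of the resulting equations. This requires
the representation itself, the replica symmetry of the model on the band at the
maximal multi-samplable overlap, and the convergence of the free energy of
mixed models \cite{Convergence}. None of these is needed here. The
multi-species version of the relation $\Es^2=\psi(q_c)$ appears in
\cite{Multi}.

Several of our ingredients are borrowed. Passing to the barycenter of many
replicas with nearly equal overlaps, and using strong concentration to control
all bands at once, are ideas of \cite{Landscapes}.
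Propositions~\ref{prop:overlaps} and~\ref{prop:lower} are weak forms of the two
halves of the TAP representation, with direct proofs. Finding such replicas by
Ramsey's theorem is also a known device; see \cite{Pei} for a recent selection
argument of this kind. Belius \cite{Belius} obtains the Onsager term
$\frac12\beta^2\nu_q(1)$ from a different first moment bound. The convexity
argument for the lower tail in Section~\ref{sec:lower} is Talagrand's
\cite[Section 2.2]{TalBook}. Proposition~\ref{prop:upper} is the simplest case
of Guerra's interpolation \cite{Guerra}, in its form for fractional moments
\cite{TalLD}. Closing an overlap estimate by a differential inequality goes
back at least to Talagrand's proof of the Parisi formula, presented for this
model in \cite{FranzTria}, where the estimate comes from interpolation for
coupled replicas. What we believe to be new is the argument sketched after
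\eqref{eq:square}, in which a hypothetical upper bound on $\Es$ supplies the
overlap estimate, and the resulting short route to both theorems.

\section{The basic bounds}

This section contains three probabilistic bounds and one calculus lemma. They
are combined in Sections~\ref{sec:thm1} and~\ref{sec:thm2}. For $\bx\in\SN$ and
$q\in[0,1]$ let
\[
\Cp(\bx,q):=\{\bs\in\SN:R(\bs,\bx)\ge\sqrt q\},\qquad
\Gamma_N(q):=\max_{\bx\in\SN}G_{N,\beta}(\Cp(\bx,q)).
\]
The first two bounds hold for all $p\ge2$ and $\beta>0$.

\begin{prop}\label{prop:overlaps}
Let $N\to\infty$ along a subsequence on which $F_N(\beta)\to F$ and
$E_N\to E$, with $F$ and $E$ finite, and let $q\in[0,1]$.
\begin{enumerate}
\item[(a)] If $\Phi(\beta,q,E)<F$, then there are $k\ge2$ and $\epsilon,c>0$
such that $\Pi_N(q,k,\epsilon)\le e^{-cN}$ for large $N$.
\item[(b)] If $\Phi(\beta,q',E)<F$ for all $q'\in(q,1]$, then for every
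$k\ge2$ and $\epsilon>0$ there are $n\ge k$ and $c>0$ such that, for large $N$,
\[
\E\,\Gamma_N(q)^n\le\binom nk\Pi_N(q,k,\epsilon)+e^{-cN}.
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:lower}
Let $q\in(0,1)$ satisfy $\beta^2\nu_q(1)<\frac12$. With probability tending
to one,
\[
\frac1N\log\Gamma_N(q)\ge\Phi(\beta,q,E_N)-F_N(\beta)-N^{-1/4}.
\]
In particular, as $\Gamma_N(q)\le1$, we have
$F_N(\beta)\ge\Phi(\beta,q,E_N)-N^{-1/4}$ for large $N$.
\end{prop}

The lemma introduces the candidates for $q_c$, $\beta_c$, $\Es$ and $q_\beta$,
and the third bound is stated in terms of them.

\begin{lem}\label{lem:calc}
Let $p\ge3$. Equation \eqref{eq:qc} has a unique root $q_0$ in $(0,1)$. Define
$\beta_0$ and $E_0$ by the formulas in \eqref{eq:bcEs}, with $q_0$ in place of
$q_c$.
\begin{enumerate}
\item[(a)] The point $q_0$ is the unique minimizer of $\psi$,
$\psi(q_0)=E_0^2$, and $\Phi(\beta_0,q_0,E_0)=\frac12\beta_0^2$.
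\item[(b)] For $\beta\ge\beta_0$, equation \eqref{eq:qb} with $E_0$ in place of
$\Es$ has exactly two roots in $(0,1)$. The larger root $\hat q(\beta)$ is
strictly increasing in $\beta$, and $\hat q(\beta_0)=q_0$.
\item[(c)] For $\beta\ge\beta_0$ and $q=\hat q(\beta)$, we have
$\nu'(q)\ge1$ and $\beta^2\nu_q(1)<\frac12$, and $\Phi(\beta,\cdot,E_0)$ is
strictly decreasing on $[q,1]$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:upper}
For $p\ge3$ and $\beta\ge\beta_0$,
$\limsup_{N\to\infty}F_N(\beta)\le\Phi(\beta,\hat q(\beta),E_0)$.
\end{prop}

We use two standard facts repeatedly. The first is Gaussian concentration: if
$f$ is $L$-Lipschitz, then $\P(f(J)-\E f(J)\ge s)\le e^{-s^2/2L^2}$ for
$s\ge0$. It applies to $\pm\frac1N\log Z_{N,\beta}$ with $L=\beta/\sqrt N$ and
to $\pm\frac1N\max_{\SN}H_N$ with $L=1/\sqrt N$. The second is that, for fixed
$k$ and $N>k$, the overlap matrix $Q$ of $k$ independent uniform points of
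$\SN$ has density
\begin{equation}\label{eq:gram}
c_{N,k}(\det Q)^{\frac{N-k-1}{2}},\qquad c_{N,k}\asymp N^{k(k-1)/4},
\end{equation}
on the positive definite matrices with unit diagonal
\cite[Section 5.1]{Muirhead}. We write $\Vol$ for the uniform probability
measure on $\SN$ and for its powers, and $c,C$ for positive constants that do
not depend on $N$.

\subsection{Proof of Proposition \ref{prop:overlaps}}

(a) Let $D\subset(\SN)^k$ be the event in the definition of
$\Pi_N(q,k,\epsilon)$. For a $k$-tuple in $D$, put
\[
m:=\frac1k\sum_{i=1}^k\bs^i,\qquad X:=\sum_{i=1}^kH_N(\bs^i)-kH_N(m).
\]
Both $R(m,m)$ and $R(m,\bs^i)$ are within $\epsilon$ of $q_k:=q+(1-q)/k$.
Therefore
\[
\frac1N\E X^2=k+k(k-1)\nu(q)-k^2\nu(q_k)+O_k(\epsilon)
\le k\nu_q(1)+O_k(\epsilon),
\]
where we used the convexity bound $\nu(q_k)\ge\nu(q)+\nu'(q)(1-q)/k$. On $D$,
the determinant of the overlap matrix is
$(1+(k-1)q)(1-q)^{k-1}+O_k(\epsilon)$, so \eqref{eq:gram} gives
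\[
\limsup_{N\to\infty}\frac1N\log\Vol(D)
\le\frac12\log\big(k(1-q)^{k-1}+O_k(\epsilon)\big).
\]

For $\delta>0$, let $\Omega$ be the event that $\max_{\SN}H_N\le N(E+\delta)$
and $\log Z_{N,\beta}\ge N(F-\delta)$. By concentration,
$\P(\Omega^c)\le e^{-cN}$ for large $N$. Note that $E\ge0$. On $\Omega$,
homogeneity gives $H_N(m)\le N(E+\delta)(q_k+\epsilon)^{p/2}$, and hence
\[
\E\big[\mathbf 1_\Omega\,G_{N,\beta}^{\otimes k}(D)\big]
\le e^{Nk[\beta(E+\delta)(q_k+\epsilon)^{p/2}-F+\delta]}
\int_D\E e^{\beta X}\,d\bs^1\cdots d\bs^k .
\]
Since $X$ is a centered Gaussian variable, we obtain
\begin{multline*}
\limsup_{\epsilon\to0}\limsup_{N\to\infty}\frac1{Nk}
\log\E\big[\mathbf 1_\Omega\,G_{N,\beta}^{\otimes k}(D)\big]\\
\le\beta(E+\delta)q_k^{\frac p2}+\frac{k-1}{2k}\log(1-q)+\frac{\log k}{2k}
+\frac12\beta^2\nu_q(1)-F+\delta .
\end{multline*}
As $k\to\infty$ and $\delta\to0$, the right-hand side tends to
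$\Phi(\beta,q,E)-F<0$. Choose $k$ and $\delta$ that make it negative, and then
take $\epsilon$ small.

\smallskip
(b) By (a) and compactness, the possibly empty set $[q+\epsilon,1]$ is covered
by finitely many intervals $I_j=(a_j-\epsilon_j,a_j+\epsilon_j)$, $j\ge1$, for
each of which $\Pi_N(a_j,k_j,\epsilon_j)$ is exponentially small for some
$k_j$. Together with $I_0:=(q-\epsilon,q+\epsilon)$ and
$I_-:=[-1,q-\epsilon]$, they cover $[-1,1]$. Fix an integer $\ell$ larger than
$k$, all the $k_j$, and $1+1/\epsilon$. By Ramsey's theorem there is $n$,
independent of $N$, such that among any $n$ points of $\SN$ one can find $\ell$
whose pairwise overlaps all lie in a single interval of the cover.

If the $n$ points belong to one cap $\Cp(\bx,q)$, this interval cannot be
$I_-$. Indeed, the barycenter $m$ of the $\ell$ points satisfies
$R(m,\bx)\ge\sqrt q$, so $R(m,m)\ge q$, whereas overlaps in $I_-$ would give
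$R(m,m)\le\frac1\ell+\frac{\ell-1}{\ell}(q-\epsilon)<q$. Now $n$ independent
samples from $G_{N,\beta}$ lie in a common cap with probability at least
$\Gamma_N(q)^n$. A union bound therefore yields
\[
\E\,\Gamma_N(q)^n\le\binom nk\Pi_N(q,k,\epsilon)
+\sum_{j\ge1}\binom n{k_j}\Pi_N(a_j,k_j,\epsilon_j),
\]
and the last sum is exponentially small. \qed

\subsection{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

Set $\lambda:=\beta^2\nu_q(1)<\frac12$. For $\bx\in\SN$ and $\bt\in\SN$
orthogonal to $\bx$, expand in powers of $\bt$:
\begin{equation}\label{eq:expand}
H_N\big(\sqrt q\,\bx+\sqrt{1-q}\,\bt\big)
=q^{\frac p2}H_N(\bx)+q^{\frac{p-1}2}\sqrt{1-q}\,\nabla H_N(\bx)\cdot\bt
+Y_\bx(\bt),
\end{equation}
where $Y_\bx$ collects the terms of degree at least two. Let
$W_\bx:=\int e^{\beta Y_\bx(\bt)}d\bt$, where $d\bt$ is the uniform probability
measure on $\SN\cap\bx^\perp$. We first show that, for deterministic $\bx$ and
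large $N$,
\begin{equation}\label{eq:tail}
\P\big(\log W_\bx\le\tfrac12\lambda N-N^{2/3}\big)\le e^{-cN^{4/3}}.
\end{equation}

By rotation invariance we may take $\bx=(0,\dots,0,\sqrt N)$, and we drop it
from the notation. The terms of degree $j$ in \eqref{eq:expand} involve
precisely the couplings with $j$ indices different from $N$. Thus, by
\eqref{eq:nuq}, $\beta Y(\bt)=J\cdot v(\bt)$ for deterministic vectors $v(\bt)$
satisfying, with $R=R(\bt,\bt')$,
\[
v(\bt)\cdot v(\bt')=N\beta^2\nu_q(R),\qquad
|v(\bt)\cdot v(\bt')|\le\lambda NR^2 .
\]
In particular $\E W=e^{\lambda N/2}$. By \eqref{eq:gram} in dimension $N-1$,
the density of $R$ is at most $C\sqrt Ne^{-(N-4)r^2/2}$. As $\lambda<\frac12$,
for large $N$ we get
\[
\frac{\E\big(W^2+\|\nabla_JW\|^2\big)}{(\E W)^2}
=\iint\big(1+v(\bt)\cdot v(\bt')\big)e^{v(\bt)\cdot v(\bt')}d\bt\,d\bt'
\le\iint(1+NR^2)e^{\lambda NR^2}d\bt\,d\bt'\le C .
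\]
The Paley--Zygmund inequality gives $\P(W\ge\frac12\E W)\ge1/(4C)$, and
Markov's inequality gives $\P(\|\nabla_JW\|>3C\,\E W)\le1/(9C)$. Hence the set
\[
A:=\big\{J:\ W\ge\tfrac12\E W,\ \|\nabla_J\log W\|\le6C\big\}
\]
has probability at least $1/(8C)$. The function $\log W$ is convex in $J$, so
it lies above its tangent planes at the points of $A$. Thus, for every $J$,
\[
\log W\ge\tfrac12\lambda N-\log2-6C\,\dist(J,A).
\]
The function $\dist(\cdot,A)$ is $1$-Lipschitz and vanishes with probability at
least $1/(8C)$. By concentration its mean is at most $\sqrt{2\log(8C)}$, and a
second application of concentration proves \eqref{eq:tail}.

The bound \eqref{eq:tail} is strong enough for a union bound over a very fine
net. Let $K=K(p)$ be a large constant, and fix an $N^{-K}$-net of $\SN$ with
$e^{O(N\log N)}$ points. With probability tending to one,
$\log W_\bx\ge\frac12\lambda N-N^{2/3}$ at every point of the net, and all the
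couplings are at most $N$ in absolute value. On this event, $H_N$ and its first
two derivatives are bounded on the ball of radius $\sqrt N$ by a power of $N$
that depends only on $p$.

Let $\bx$ be a point of the net closest to a maximizer of $H_N$ on $\SN$. At
the maximizer the gradient is normal to the sphere. So if $K$ is large enough,
then for large $N$, all $\bt\in\SN\cap\bx^\perp$ and all
$r\in[\sqrt q,\sqrt q+N^{-K}]$,
\begin{gather*}
H_N(\bx)\ge\max_{\SN}H_N-1,\qquad|\nabla H_N(\bx)\cdot\bt|\le1,\\
H_N\big(r\bx+\sqrt{1-r^2}\,\bt\big)
\ge H_N\big(\sqrt q\,\bx+\sqrt{1-q}\,\bt\big)-1 .
\end{gather*}
A uniform point of $\SN$ can be written as $r\bx+\sqrt{1-r^2}\,\bt$, with $\bt$
uniform and independent of $r$. By \eqref{eq:gram}, the above range of $r$ has
probability $(1-q)^{N/2}e^{O(\log N)}$. Integrating over this part of
$\Cp(\bx,q)$ and using \eqref{eq:expand}, we find
\[
\log\big(Z_{N,\beta}\Gamma_N(q)\big)
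\ge\beta q^{\frac p2}\max_{\SN}H_N+\frac N2\log(1-q)+\frac12\lambda N
-O(N^{2/3}).
\]
With probability tending to one, $\log Z_{N,\beta}$ and $\max_{\SN}H_N$ are
within $N^{2/3}$ of their means. The proposition follows. \qed

\subsection{Proof of Lemma \ref{lem:calc}}

(a) Let $a(q)$ be the left-hand side of \eqref{eq:qc}. Its derivative
$a'(q)=-p\log(1-q)-2(p-1)q$ is strictly convex, with $a'(0)=0$ and
$a''(0)=2-p<0$. Since $a(0)=0$ and $a(1-)=1$, the function $a$ first decreases
and then increases. So it has one root $q_0\in(0,1)$, and it is negative on
$(0,q_0)$ and positive on $(q_0,1)$. As $\psi'(q)=a(q)/(q^2(1-q))$, this root
is the unique minimizer of $\psi$.

Write $z:=(p-1)(1-q_0)$ and $w_0:=w(q_0)=1+z$. Equation \eqref{eq:qc} and the
definitions of $E_0$ and $\beta_0$ read
\begin{equation}\label{eq:rel}
-\frac{\log(1-q_0)}{q_0}=\frac{w_0}{p(1-q_0)},\qquad
E_0=\frac{w_0}{\sqrt{p(1-q_0)}}=\beta_0q_0^{\frac p2-1}w_0 .
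\end{equation}
Hence $\psi(q_0)=E_0^2$, and the bracket in \eqref{eq:square} vanishes at
$(\beta_0,q_0,E_0)$.

\smallskip
(b) We claim that $z<\frac34$. At the point $q$ with $(p-1)(1-q)=\frac34$,
\[
\frac{a(q)}{p(1-q)}=\frac73-\frac{49}{12p}-\log\frac{4(p-1)}3 .
\]
For $p=3$ this equals $\frac{35}{36}-\log\frac83<0$. It decreases in $p\ge3$,
because $12p^2-49(p-1)=(3p-7)(4p-7)>0$. So this point lies to the left of
$q_0$, which proves the claim. In particular
$q_0>\frac{p-2}{p-1}>\frac{p-2}p$.

Let $t(\beta,q):=\beta q^{\frac p2-1}(1-q)$. Since
$E_0/E_\infty=\frac12(z^{-1/2}+z^{1/2})$ and $z<1$, equation \eqref{eq:qb} with
$E_0$ in place of $\Es$ becomes
\begin{equation}\label{eq:t0}
t(\beta,q)=t_0:=\sqrt{\frac z{p(p-1)}}=\sqrt{\frac{1-q_0}p}=t(\beta_0,q_0).
\end{equation}
The function $t(\beta,\cdot)$ vanishes at $0$ and $1$, increases strictly up to
$\frac{p-2}p$, and decreases strictly afterwards. This gives (b).

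\smallskip
(c) Let $q=\hat q(\beta)\ge q_0$. By Bernoulli's inequality,
$q^{(p-1)/2}\ge1-\frac z2>\frac58$, so $\nu'(q)>3(\frac58)^2>1$. Next, expand
$\beta^2\nu_q(1)$ by \eqref{eq:nuq}. The first term is
$\binom p2t_0^2=\frac z2<\frac38$, and the ratio of term $j+1$ to term $j$ is
\[
\frac{(p-j)(1-q)}{(j+1)q}\le\frac{(p-2)(1-q_0)}{3q_0}\le\frac z3<\frac14 .
\]
Therefore $\beta^2\nu_q(1)<\frac38\cdot\frac43=\frac12$. Finally, for any
$q\in(0,1)$ and $t=t(\beta,q)$,
\begin{equation}\label{eq:dPhi}
\partial_q\Phi(\beta,q,E)=-\frac{1-pEt+p(p-1)t^2}{2(1-q)} .
\end{equation}
For $E=E_0$ the numerator equals $(1-t/t_0)(1-zt/t_0)$, by \eqref{eq:rel} and
\eqref{eq:t0}. This is positive when $q>\hat q(\beta)$, since then $t<t_0$.
\qed

\subsection{Proof of Proposition \ref{prop:upper}}

Let $q=\hat q(\beta)$ and $\theta\in(0,1]$. We first note that
\begin{equation}\label{eq:tangent}
\nu(r)-\nu'(q)r\ge\nu(q)-\nu'(q)q=-(p-1)q^p\qquad\text{for all }r\in[-1,1].
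\end{equation}
For $r\ge0$ this is convexity. For $r<0$ the left-hand side is nonnegative,
because $\nu'(q)\ge1$.

Let $\bg$ be a standard Gaussian vector in $\R^N$, independent of $J$, and let
$h:=\beta\sqrt{\nu'(q)}$. For $s\in[0,1]$ define
\[
Z(s):=\int_{\SN}e^{\sqrt s\,\beta H_N(\bs)+\sqrt{1-s}\,h\,\bg\cdot\bs}d\bs,
\qquad\varphi(s):=\frac1{N\theta}\log\E Z(s)^\theta .
\]
By Jensen's inequality, $F_N(\beta)\le\varphi(1)$. Let $\langle\cdot\rangle_s$
denote the average over two independent samples from the Gibbs measure
associated with $Z(s)$, and let $R$ be their overlap. Gaussian integration by
parts and \eqref{eq:tangent} give, for $s\in(0,1)$,
\[
\varphi'(s)=\frac{\beta^2}2\bigg(1-\nu'(q)-(1-\theta)
\frac{\E\big[Z(s)^\theta\langle\nu(R)-\nu'(q)R\rangle_s\big]}{\E Z(s)^\theta}
\bigg)\le\frac{\beta^2}2\big(\nu_q(1)-\theta(p-1)q^p\big).
\]

To bound $\varphi(0)$, let $\xi$ be an independent centered Gaussian vector
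with covariance $(1-q)I_N$. The average of $e^{h\bg\cdot\bx}$ over a centered
sphere increases with the radius, so
\[
e^{\frac12(1-q)h^2\|\bg\|^2}=\E_\xi e^{h\bg\cdot\xi}
\ge Z(0)\,\P(\|\xi\|^2\ge N).
\]
By Cram\'er's theorem, $-\frac1N\log\P(\|\xi\|^2\ge N)$ tends to
$\frac12\big(\frac q{1-q}+\log(1-q)\big)$. Thus, if $y:=\theta(1-q)h^2<1$,
\[
\varphi(0)\le\frac q{2(1-q)}+\frac12\log(1-q)-\frac1{2\theta}\log(1-y)+o(1).
\]
With $t=t(\beta,q)$ we have $y=\theta pt^2q/(1-q)$. Adding the bounds on
$\varphi(0)$ and $\varphi'$, and eliminating $\theta$, we arrive at
\begin{equation}\label{eq:guerra}
\limsup_{N\to\infty}F_N(\beta)\le\frac12\log(1-q)+\frac12\beta^2\nu_q(1)
+\frac q{2(1-q)}\bigg[\frac{w(y)}p-pt^2\frac{\log(1-y)}y\bigg].
\end{equation}
By \eqref{eq:t0}, $pt^2=1-q_0$. Choose $\theta=\frac{q_0(1-q)}{q(1-q_0)}$,
which is at most $1$ since $q\ge q_0$. Then $y=q_0$, and by \eqref{eq:rel} the
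bracket equals $2w_0/p=2t_0E_0$. So the last term in \eqref{eq:guerra} is
$\frac q{1-q}t_0E_0=\beta E_0q^{p/2}$, as required. \qed

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

Let $u_N(\beta):=\frac12\beta^2-F_N(\beta)$. Write $\langle\cdot\rangle$ for
the average under $G_{N,\beta}^{\otimes2}$ and $R=R(\bs^1,\bs^2)$. Gaussian
integration by parts gives
\begin{equation}\label{eq:u}
u_N(0)=0,\qquad u_N'(\beta)=\beta\,\E\langle R^p\rangle\in[0,\beta].
\end{equation}
Here $\langle R^p\rangle=N^{-p}\|\langle(\bs^1)^{\otimes p}\rangle\|^2$ is
nonnegative also for odd $p$.

We begin with the main step, which is the bound
\begin{equation}\label{eq:main}
\liminf_{N\to\infty}E_N\ge E_0 .
\end{equation}
Suppose instead that $E_N\to E\in[0,E_0)$ along a subsequence. By \eqref{eq:u}
and the Arzel\`a--Ascoli theorem, we may pass to a further subsequence on which
$u_N$ converges locally uniformly to a continuous function $u\ge0$. Since
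$\psi\ge E_0^2$ and $w\le p$, the identity \eqref{eq:square} shows that
\[
\Phi(\beta,q,E)\le\frac12\beta^2-\kappa q\quad\text{for all }\beta>0,\
q\in(0,1],\qquad\text{where }\kappa:=\frac{E_0^2-E^2}{2p}>0 .
\]

Fix $\beta>0$ and suppose that $u(\beta)/\kappa<q\le1$. Then
$\Phi(\beta,q',E)<\frac12\beta^2-u(\beta)=\lim F_N(\beta)$ for all
$q'\in[q,1]$. Apply Proposition~\ref{prop:overlaps}(b) with the $k$ and
$\epsilon$ provided by part (a). It gives $\E\Gamma_N(q)^n\to0$, and hence
$\E\Gamma_N(q)\to0$. If $R^2\ge q$, then $\bs^2$ lies in $\Cp(\bs^1,q)$ or in
$\Cp(-\bs^1,q)$. Consequently
$\langle R^p\rangle\le\langle R^2\rangle\le q+2\Gamma_N(q)$, and letting $q$
decrease to $u(\beta)/\kappa$ we get
\[
\limsup_{N\to\infty}\E\langle R^p\rangle\le u(\beta)/\kappa .
\]
This bound is trivially true when $u(\beta)/\kappa\ge1$ as well. By
\eqref{eq:u} and Fatou's lemma,
\[
u(\beta)\le\frac1\kappa\int_0^\beta s\,u(s)\,ds\qquad\text{for all }\beta\ge0,
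\]
so $u\equiv0$ by Gr\"onwall's inequality. But $F_N(\beta)\le\beta E_N$, so
$u(\beta)\ge\frac12\beta^2-\beta E>0$ for $\beta>2E$. This contradiction proves
\eqref{eq:main}.

By Lemma~\ref{lem:calc}(c), Proposition~\ref{prop:lower} applies with
$q=\hat q(\beta)$ for every $\beta\ge\beta_0$. Together with
Proposition~\ref{prop:upper}, it gives
\[
\Phi(\beta,\hat q(\beta),E_N)-o(1)\le F_N(\beta)
\le\Phi(\beta,\hat q(\beta),E_0)+o(1).
\]
Since $\Phi$ is affine in $E$ with positive slope, $\limsup E_N\le E_0$. In
view of \eqref{eq:main}, the following limits exist and satisfy
\begin{equation}\label{eq:limits}
\Es=E_0,\qquad F(\beta)=\Phi(\beta,\hat q(\beta),E_0)\quad
\text{for all }\beta\ge\beta_0 .
\end{equation}

By Lemma~\ref{lem:calc}(a), $u_N(\beta_0)\to0$. As $u_N$ is nonnegative and
nondecreasing, $F(\beta)=\frac12\beta^2$ for all $\beta\le\beta_0$. For
$\beta>\beta_0$ we have $\hat q(\beta)\ne q_0$, so $\psi(\hat q(\beta))>E_0^2$,
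and \eqref{eq:square} shows that $F(\beta)<\frac12\beta^2$. Thus
$\beta_c=\beta_0$. The remaining assertion, $q_c=q_0$, is the case
$\beta=\beta_c$ of the next section. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

Let $\beta\ge\beta_c$ and $q=\hat q(\beta)$. By \eqref{eq:limits} and
Lemma~\ref{lem:calc}(b), all that is left is to show that $q_\beta=q$.

By \eqref{eq:limits} and Lemma~\ref{lem:calc}(c),
$\Phi(\beta,q',\Es)<F(\beta)$ for every $q'\in(q,1]$.
Proposition~\ref{prop:overlaps}(a) then shows that no $q'>q$ is
multi-samplable.

On the other hand, $\Phi(\beta,q,E_N)-F_N(\beta)\to0$. By
Proposition~\ref{prop:lower}, $\Gamma_N(q)\ge e^{-o(N)}$ with probability
tending to one, so $\E\Gamma_N(q)^n=e^{-o(N)}$ for each fixed $n$.
Proposition~\ref{prop:overlaps}(b) now gives $\Pi_N(q,k,\epsilon)=e^{-o(N)}$
for all $k\ge2$ and $\epsilon>0$, and the case $k=1$ is trivial. Hence $q$ is
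multi-samplable, and $q_\beta=q$. \qed

\section*{Appendix: the case $p=2$}

For $p=2$ we show that $\Es=\sqrt2$ and $\beta_c=1/\sqrt2$, and that for
$\beta\ge\beta_c$ formula \eqref{eq:F} holds with
$q_\beta=\hat q(\beta):=1-1/(\sqrt2\beta)$.

The inequality $-\log(1-q)\ge2q/(2-q)$ says that $\psi\ge2$, so the proof of
\eqref{eq:main} applies with $E_0:=\sqrt2$. Let $\beta>1/\sqrt2$ and
$q=\hat q(\beta)$. The bound \eqref{eq:tangent} holds by convexity, so
\eqref{eq:guerra} is valid for all small $y>0$, with $pt^2=1$. Letting $y\to0$
gives $\limsup F_N(\beta)\le\Phi(\beta,q,\sqrt2)$. For $q'\in(q,1)$ we have
$\beta^2\nu_{q'}(1)=\beta^2(1-q')^2<\frac12$, so Proposition~\ref{prop:lower}
applies at $q'$. Letting $q'\downarrow q$, we obtain \eqref{eq:limits} for
$\beta>1/\sqrt2$ as before.

For $E=\sqrt2$ the numerator in \eqref{eq:dPhi} is $(1-\sqrt2t)^2$, so
$\Phi(\beta,\cdot,\sqrt2)$ is strictly decreasing on $[0,1]$ and starts at
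$\frac12\beta^2$. Hence $\frac12\beta^2-F(\beta)$ is positive for
$\beta>1/\sqrt2$ and tends to zero as $\beta\downarrow1/\sqrt2$. By the
monotonicity of $u_N$, we get $F(\beta)=\frac12\beta^2$ for $\beta\le1/\sqrt2$,
and so $\beta_c=1/\sqrt2$. Finally, for $\beta\ge\beta_c$ and
$q=\hat q(\beta)$, the argument of Section~\ref{sec:thm2} gives $q_\beta=q$.
The lower bound on $\Gamma_N(q)$ needed there follows from
$\Gamma_N(q)\ge\Gamma_N(q')$ and Proposition~\ref{prop:lower}, on letting
$q'\downarrow q$.

\end{document}
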